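\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb{R}}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The singularities of $JN_p$ functions]{The John-Nirenberg space: a geometric characterization of the singularities of $JN_p$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To every function $f$ in the John-Nirenberg space $JN_p(\R^n)$ we attach a singular measure $\mu_f$, which records where the oscillation of $f$ fails to vanish. Its total mass is the $p$th power of the distance from $f$ to the vanishing subspace $VJN_p$. Our main theorem says that a Borel set is a null set of every $\mu_f$ if and only if it is covered by countably many closed sets whose complements satisfy a John condition. On the real line we determine the measures themselves: they are exactly the finite singular measures without atoms. In higher dimensions the class of measures depends on $p$, although its null sets do not.
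\end{abstract}

\maketitle

\section{Introduction}

The space $JN_p$, $1<p<\infty$, goes back to the 1961 paper of John and Nirenberg on bounded mean oscillation \cite{JN}. Where the $BMO$ norm looks at one cube at a time, the $JN_p$ norm adds up mean oscillations over disjoint cubes, see Definition \ref{def:jn}. Modulo constants one has $L^p\subset JN_p\subset L^{p,\infty}$. That the first inclusion is strict was proved only in 2018, when Dafni, Hyt\"onen, Korte and Yue built a function on the line out of infinitely many generations of towers \cite{DHKY}. Among other work on the space we mention the local-to-global theorem of Hurri-Syrj\"anen, Marola and V\"ah\"akangas \cite{HMV}, the tent space approach of Shaabani \cite{Sh}, and the recent proof by Dafni, Gibara and Takala that the maximal operator does not preserve $JN_p$ \cite{DGT}. A survey is given in \cite{survey}.

The vanishing subspace $VJN_p$ was studied in \cite{BB,TYY} as a counterpart of Sarason's space $VMO$ \cite{Sa}. Takala used the tower construction to show that it is different from $JN_p$ \cite{Ta}. In the other direction, Korte and Takala proved that the Morrey type integrals $|Q|^{1/p}\fint_Q|f|$ of a suitably normalized $f\in JN_p$ tend to zero on small and on large cubes, and they deduced that $C_c^\infty(\R^n)$ is dense in $VJN_p$ \cite{KT}. Their theorem shows that a single point cannot keep a $JN_p$ function out of $VJN_p$, in the way that the origin keeps $\log|x|$ out of $VMO$. So $JN_p$ functions can have essential singularities, but not of every shape. In this paper we find out which shapes are possible.

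We locate the singularities with the set function
\begin{equation*}
\mu_f(U)=\lim_{a\to0}\ \sup\sum_i|Q_i|\left(\fint_{Q_i}|f-f_{Q_i}|\right)^p ,
\end{equation*}
where the $Q_i$ are disjoint cubes of side length at most $a$ in the open set $U$. It extends to a singular Borel measure, the \emph{oscillation measure} of $f$, and $\mu_f(\R^n)=\dist(f,VJN_p)^p$. This is Theorem \ref{thm:measure}.

Call a closed set $K$ a \emph{John set} if from every point of $\R^n$ one can travel to infinity while staying away from $K$ by a fixed multiple of the distance travelled. Our main result, Theorem \ref{thm:sets}, states that for every Borel set $E\subset\R^n$
\begin{equation*}
\mu_f(E)=0\text{ for all }f\in JN_p
\iff
E\text{ is covered by countably many John sets.}
\end{equation*}
If $E$ is not so covered, there is a function in $JN_p\setminus VJN_p$ that is locally Lipschitz outside a compact subset of $E$. Thus Lipschitz hypersurfaces and sets of Assouad dimension less than $n-1$ are removable for $VJN_p$, while some compact sets of Hausdorff dimension zero are not. On the line we prove more. By Theorem \ref{thm:line}, every finite singular measure without atoms is equal to $\mu_f$ for some $f\in JN_p(\R)$. Among singular measures on the line, the obstruction found by Korte and Takala is therefore the only one.

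Our method is to replace sums over disjoint cubes by a single measure that dominates each term. A chain argument then extends the vanishing of Morrey type integrals from points to John sets. For the converse we show that a set which is not John almost encloses some region. The oscillation of a bump on this region is dominated, up to a small error, by a measure on the set, and one measure can serve infinitely many generations of bumps. The idea of hiding each generation of towers behind the next one comes from \cite{DHKY}. Other borrowed ideas are credited where they are used.

In Section \ref{sec:p} we show that for $n\ge2$ the class of oscillation measures changes with $p$, and that it is not determined by its null sets. We do not have a description of this class for $n\geq2$.

\section{Preliminaries}

We fix $1<p<\infty$ and put $p'=p/(p-1)$. Cubes are open and parallel to the axes, $l(Q)$ is the side length of $Q$, and $\lambda Q$ is its concentric dilate. Balls $B(x,r)$ are open. Measures are nonnegative Borel measures, and $\|\nu\|$ is the total mass of $\nu$. The letter $M$ stands for the uncentered maximal operator over cubes. Unless we say otherwise, the positive constants $c$ and $C$ depend only on $n$ and $p$. For $f\in L^1_{loc}(\R^n)$ we write $f_Q=\fint_Qf$ and
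\begin{equation*}
\osc(f,Q)=\fint_Q|f-f_Q|,\qquad e(f,Q)=|Q|\osc(f,Q)^p,\qquad m(f,Q)=|Q|\left(\fint_Q|f|\right)^p .
\end{equation*}

\begin{definition}[$JN_p$]\label{def:jn}
A \emph{packing} is a finite family of pairwise disjoint cubes. For a family $\mathcal F$ of cubes let
\begin{equation*}
[f]_{\mathcal F}=\sup\Big\{\Big(\sum_{Q\in\mathcal P}e(f,Q)\Big)^{1/p}:\mathcal P\subset\mathcal F\text{ is a packing}\Big\}.
\end{equation*}
We often describe $\mathcal F$ by conditions on $Q$ and on $l=l(Q)$. For an open set $U$ let $\|f\|_{JN_p(U)}=[f]_{Q\subset U}$. The space $JN_p=JN_p(\R^n)$ consists of the functions for which $\|f\|:=\|f\|_{JN_p(\R^n)}$ is finite.
\end{definition}

Modulo constants $JN_p$ is a Banach space. When a packing $\mathcal P$ is fixed, we write $v(f)$ for the vector $(e(f,Q)^{1/p})_{Q\in\mathcal P}\in\ell^p(\mathcal P)$. Each of its coordinates is a seminorm of $f$. We shall use the elementary estimates
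\begin{align}
e(u,Q)&\le2^pm(u-b,Q)\le2^p\int_Q|u-b|^p\qquad(b\in\R),\label{eq:lp}\\
e(u,Q)&\le C\,l(Q)^p\int_Q|\nabla u|^p\qquad(u\text{ locally Lipschitz}),\label{eq:poincare}\\
[u]_{l\ge a}&\le2a^{-n/p'}\|u\|_{L^1}.\label{eq:large}
\end{align}

\begin{theorem}[{\cite{JN}, \cite[Theorem 5.2]{Ta}}]\label{thm:jn}
For every cube $Q$ we have $\|f-f_Q\|_{L^{p,\infty}(Q)}\le C\|f\|_{JN_p(Q)}$. If $f\in JN_p$, then $f-b\in L^{p,\infty}(\R^n)$ for some constant $b$.
\end{theorem}

We call $f\in JN_p$ \emph{normalized} if $b=0$. Such a function belongs to $L^q_{loc}$ for $q<p$, and $\fint_Q|f|\le p'\|f\|_{L^{p,\infty}}|Q|^{-1/p}$.

\begin{definition}[$VJN_p$ and $CJN_p$]
The space $VJN_p$ is the closure in $JN_p$ of the smooth functions $u\in JN_p$ with $|\nabla u|\in L^p(\R^n)$. The space $CJN_p$ is the closure of $C_c^\infty(\R^n)$.
\end{definition}

By \eqref{eq:lp} we have $L^p\subset CJN_p\subset VJN_p$, and by \eqref{eq:poincare}
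\begin{equation}\label{eq:small}
\lim_{a\to0}[u]_{l\le a}=0\qquad\text{for }u\in VJN_p.
\end{equation}

\begin{theorem}[\cite{KT}]\label{thm:kt}
If $f\in JN_p$ is normalized, then $m(f,Q)\to0$ as $l(Q)\to0$ and as $l(Q)\to\infty$, uniformly in the position of $Q$. Moreover $VJN_p=CJN_p$.
\end{theorem}

\begin{definition}[John sets]
A closed set $K\subset\R^n$ is a \emph{John set} with constant $\alpha\in(0,1]$ if for every $x\in\R^n$ there is a $1$-Lipschitz path $\gamma\colon[0,\infty)\to\R^n$ such that $\gamma(0)=x$ and
\begin{equation*}
\dist(\gamma(t),K)\ge\alpha t\qquad\text{for all }t\ge0.
\end{equation*}
A set is \emph{$\sigma$-John} if it is covered by countably many John sets, with arbitrary constants.
\end{definition}

A John set has Lebesgue measure zero by the density theorem, because $B(x,2t)$ contains the ball $B(\gamma(t),\alpha t)$, which misses $K$. A John set cannot contain the boundary of a nonempty bounded open set. In particular the $\sigma$-John subsets of $\R$ are the countable sets.

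\begin{definition}[Control measures]
A finite measure $\nu$ \emph{controls} $f$ if $e(f,Q)\le\nu(Q)$ for every cube $Q$.
\end{definition}

If $\nu$ controls $f$, then $\|f\|_{JN_p(U)}^p\le\nu(U)$ for every open set $U$. Part (a) of the next proposition is essentially dual to an inequality of Shaabani \cite{Sh}. We prove it by the local ratio method of combinatorial optimization \cite{BBFR}. Part (b) is a version of the local-to-global theorem of \cite{HMV}.

\begin{proposition}\label{prop:control}
\textup{(a)} Every $f\in JN_p$ is controlled by a measure $\nu$ with $\|\nu\|\le2^n\|f\|^p$.

\textup{(b)} Let $\nu$ be a finite measure and $\lambda\ge1$. If $e(f,Q)\le\nu(\lambda Q)$ for every cube $Q$, then $C(n,p,\lambda)\,\nu$ controls $f$.
\end{proposition}

For (b) we need the Boman chain argument, see \cite{Bo}, in a form that also applies to John sets.

\begin{lemma}\label{lem:chain}
Let $f$, $\nu$ and $\lambda$ be as in Proposition \ref{prop:control}\textup{(b)}. Let $\Omega$ be a cube or the complement of a nonempty John set with constant $\alpha$. In the second case assume that $f\in L^{p,\infty}(\R^n)$. Let $\mathcal W$ be the family of maximal dyadic cubes $W$ with $20\lambda W\subset\Omega$. Then there is a constant $b$, equal to $0$ in the second case, such that
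\begin{equation*}
F=\sum_{W\in\mathcal W}\Big(\fint_W|f-b|\Big)\chi_W\qquad\text{satisfies}\qquad\int F^p\le C\nu(\Omega).
\end{equation*}
Here $C$ depends only on $n$, $p$, $\lambda$ and, in the second case, $\alpha$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\lambda$ and $\alpha$. Let $\delta(x)=\dist(x,\R^n\setminus\Omega)$. The family $\mathcal W$ is a Whitney decomposition: the closures of its cubes form a locally finite cover of $\Omega$, we have $\delta\approx l(W)$ on $5\lambda W$, the cubes $5\lambda W$ have bounded overlap, and $W'\subset5W$ if $W,W'\in\mathcal W$ touch. Put $a_W=\osc(f,5W)$. For touching cubes we have $|f_W-f_{W'}|\le Ca_W$.

Let $W\in\mathcal W$. From its center there starts a $1$-Lipschitz path $\gamma$ with $\delta(\gamma(t))\ge\alpha t$. If $\Omega$ is a cube, we take the segment that ends at the center of $\Omega$, and $\alpha=n^{-1/2}$. If $V\in\mathcal W$ and $\gamma(t)\in\overline V$, then $t\le Cl(V)$ and $l(W)\le C\delta(\gamma(0))\le C(\delta(\gamma(t))+t)\le Cl(V)$. Hence $W\subset AV$ for a constant $A$.

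Suppose that $\gamma(T)\in\overline{W'}$. Among the cubes whose closures meet $\gamma([0,T])$ there is a chain of distinct touching cubes from $W$ to $W'$. Therefore
\begin{equation*}
\fint_W|f-f_{W'}|\le C\sum_{V:\,W\subset AV}a_V .
\end{equation*}
If $\Omega$ is a cube, we can use the same $W'$ for every $W$, and we set $b=f_{W'}$. Otherwise we let $T\to\infty$, so that $l(W')\to\infty$ and $f_{W'}\to0$. In both cases $F\le C\sum_Va_V\chi_{AV}$. For $g\ge0$ the maximal theorem now gives
\begin{equation*}
\int Fg\le C\sum_Va_V\int_VMg\le C\Big(\sum_Va_V^p|V|\Big)^{1/p}\|g\|_{L^{p'}} .
\end{equation*}
Since $\sum_Va_V^p|V|\le\sum_V\nu(5\lambda V)\le C\nu(\Omega)$, the claim follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
(a) Let $Q_1,\dots,Q_N$ be cubes listed by nondecreasing side length. Start from $\nu_0=0$, put $d_i=(e(f,Q_i)-\nu_{i-1}(\overline{Q_i}))_+$, and form $\nu_i$ by adding to $\nu_{i-1}$ a point mass $d_i$ at each corner of $Q_i$. Then $\nu_N(\overline{Q_i})\ge e(f,Q_i)$ for all $i$.

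Go through the indices with $d_i>0$ in decreasing order, and select $i$ if $\overline{Q_i}$ misses the closures of the cubes already selected. If $j<i$ and $\overline{Q_j}$ meets $\overline{Q_i}$, then $\overline{Q_i}$ contains a corner of $Q_j$. For a selected $i$ we thus have
\begin{equation*}
e(f,Q_i)=d_i+\nu_{i-1}(\overline{Q_i})\ge\sum_{j\le i,\ \overline{Q_j}\cap\overline{Q_i}\ne\varnothing}d_j .
\end{equation*}
Every positive $d_j$ occurs in one of these sums, and the selected cubes form a packing. Hence $\|\nu_N\|=2^n\sum_jd_j\le2^n\|f\|^p$.

Apply this to an increasing sequence of finite families that exhausts the cubes with rational corners, and let $\nu$ be a weak$^*$ limit of a subsequence of the resulting measures. Then $\nu(\overline Q)\ge e(f,Q)$ for every rational cube. Approximating an arbitrary cube from inside by closed rational cubes, we see that $\nu$ controls $f$.

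(b) Apply Lemma \ref{lem:chain} with $\Omega=Q$. Then $e(f,Q)\le2^pm(f-b,Q)=2^pm(F,Q)\le2^p\int F^p\le C\nu(Q)$.
\end{proof}

\section{The oscillation measure and the distance to $VJN_p$}

\begin{definition}[Oscillation measure]
For $f\in JN_p$ and an open set $U\subset\R^n$ let
\begin{equation*}
\mu_f(U)=\lim_{a\to0}[f]^p_{Q\subset U,\ l\le a}.
\end{equation*}
\end{definition}

A set function of this kind has been studied for functions of bounded variation by Arroyo-Rabasa, Bonicatto and Del Nin \cite{ABD}. The distance formula below is of the same type as those of Sarason \cite{Sa} and Perfekt \cite{Pe}.

\begin{theorem}\label{thm:measure}
Let $f\in JN_p$. Then $\mu_f$ extends to a finite Borel measure that is singular with respect to Lebesgue measure, and
\begin{equation*}
\|\mu_f\|^{1/p}=\inf_{g\in VJN_p}\|f-g\| .
\end{equation*}
In particular $f\in VJN_p$ if and only if $\mu_f=0$.
\end{theorem}

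\begin{proof}
We may assume that $f$ is normalized. Let $\nu$ control $f$.

\textbf{Step 1: $\mu_f$ is a measure.} We use the De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP}. It says that an increasing function of open sets that vanishes on $\varnothing$ extends to a Borel measure if it is superadditive on disjoint sets, inner regular and subadditive.

Superadditivity is clear. Given $U$ and $\epsilon>0$, choose a compact set $A$ and an open set $V$ with $A\subset V\Subset U$ and $\nu(U\setminus A)<\epsilon$. A small enough cube in $U$ lies in $V$ or in $U\setminus A$. Hence $\mu_f(U)\le\mu_f(V)+\epsilon$, which is inner regularity. If $V\Subset U_1\cup U_2$, then every small enough cube in $V$ lies in $U_1$ or in $U_2$. Hence $\mu_f(V)\le\mu_f(U_1)+\mu_f(U_2)$, and subadditivity follows from inner regularity.

Minkowski's inequality and outer regularity give
\begin{equation}\label{eq:mink}
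|\mu_f(A)^{1/p}-\mu_g(A)^{1/p}|\le\mu_{f-g}(A)^{1/p}
\end{equation}
for all $f,g\in JN_p$ and all Borel sets $A$. If $A$ is compact and $U\supset A$ is open, the cubes of a packing in $U$ that miss $A$ contribute at most $\nu(U\setminus A)$. Letting $U$ shrink to $A$ we get
\begin{equation}\label{eq:compact}
\mu_f(A)\le\lim_{a\to0}[f]^p_{Q\cap A\ne\varnothing,\ l\le a}\qquad\text{for compact }A.
\end{equation}

\textbf{Step 2: singularity.} Let $\omega$ be a locally finite measure that is positive on all cubes. We claim that
\begin{equation}\label{eq:singular}
\lim_{Q\ni x,\ l(Q)\to0}\frac{e(f,Q)}{\omega(Q)}=0\ \text{ for $\omega$-a.e. }x\qquad\Longrightarrow\qquad\mu_f\perp\omega .
\end{equation}
Indeed, by Egorov's theorem $\omega$-almost all of $\R^n$ is covered by countably many compact sets on which the convergence is uniform. These are $\mu_f$-null by \eqref{eq:compact}. For Lebesgue measure the hypothesis of \eqref{eq:singular} holds at every Lebesgue point of $f$.

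\textbf{Step 3: the distance.} If $g\in VJN_p$, then $\mu_g=0$ by \eqref{eq:small}, and so $\|\mu_f\|=\|\mu_{f-g}\|\le\|f-g\|^p$.

For the other inequality let $P_a=(-1/a,1/a)^n$. Let $\mathcal K_a$ be the family of cubes $Q\subset2P_a$ with $l(Q)\ge a$, and let $\mathcal K_a^c$ consist of all other cubes. We first check that
\begin{equation}\label{eq:tail}
\lim_{a\to0}[f]^p_{\mathcal K_a^c}=\|\mu_f\| .
\end{equation}
In a packing, the cubes that miss $P_a$ contribute at most $\nu(\R^n\setminus P_a)$. The cubes that meet $P_a$ and are not contained in $2P_a$ have side length at least $1/a$, and there are at most $4^n$ of them. Their contribution tends to zero by Theorem \ref{thm:kt}. All other cubes of $\mathcal K_a^c$ have side length less than $a$. This proves \eqref{eq:tail}, which of course holds for every function in $JN_p$.

The truncations $\operatorname{sgn}(f)\min\{(|f|-1/t)_+,t\}$ belong to $L^p$ and have $JN_p$ norm at most $2\|f\|$. As $t\to\infty$ they converge to $f$ in $L^1_{loc}$, and hence in each seminorm $[\,\cdot\,]_{\mathcal K_a}$. Fix $\epsilon>0$ and $N\ge1$, and choose $a_0$ with $[f]_{\mathcal K^c_{a_0}}\le\|\mu_f\|^{1/p}+\epsilon$. For $j=1,\dots,N$ choose first a truncation $g_j$ and then, by \eqref{eq:tail} for $g_j$, a number $a_j<a_{j-1}$ such that
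\begin{equation*}
[f-g_j]_{\mathcal K_{a_{j-1}}}\le\epsilon\qquad\text{and}\qquad[g_j]_{\mathcal K^c_{a_j}}\le\epsilon .
\end{equation*}
For every packing we have, coordinatewise,
\begin{equation*}
v(f-g_j)\le v(f)\chi_{\mathcal K_{a_0}^c}+v(f-g_j)\chi_{\mathcal K_{a_{j-1}}}+v(g_j)\chi_{\mathcal K_{a_j}^c}+v(g_j)\chi_{\mathcal K_{a_j}\setminus\mathcal K_{a_{j-1}}} .
\end{equation*}
The last terms have disjoint supports for different $j$. Averaging over $j$, we find that $g=\frac1N\sum_jg_j\in L^p$ satisfies
\begin{equation*}
\|f-g\|\le\|\mu_f\|^{1/p}+3\epsilon+2N^{-1/p'}\|f\| .
\end{equation*}
Let $N\to\infty$ and $\epsilon\to0$.
\end{proof}

We write $\mathcal M_p(\R^n)=\{\mu_f:f\in JN_p(\R^n)\}$. The next proposition will let us realize a measure exactly after realizing it only roughly.

\begin{proposition}\label{prop:band}
Let $\mu$ be a finite measure. Then $\mu\in\mathcal M_p(\R^n)$ in each of the following cases:
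\begin{itemize}
\item[(a)] $\mu\ll\mu_f$ for some $f\in JN_p$;
\item[(b)] for every compact set $S$ with $\mu(S)>0$ there is $f\in JN_p$ with $0\ne\mu_f\ll\mu|_S$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\|\mu_{f_j-f_k}\|\to0$ as $j,k\to\infty$. By Theorem \ref{thm:measure} the sequence $(f_j)$ converges in the Banach space $JN_p/VJN_p$ to the class of some $g$. By \eqref{eq:mink},
\begin{equation}\label{eq:complete}
\mu_g(A)=\lim_{j\to\infty}\mu_{f_j}(A)\qquad\text{for all Borel sets }A .
\end{equation}

(a) Let $f$ be normalized and $\varphi\in C_c^\infty(\R^n)$. We claim that $\varphi f\in JN_p$ and $\mu_{\varphi f}=|\varphi|^p\mu_f$. Choose $1<q<p$ with $s=p-n(1-q/p)>0$, and let $x_Q$ be the center of $Q$. With constants depending on $\varphi$ and $f$ we have
\begin{equation*}
e\big((\varphi-\varphi(x_Q))f,Q\big)\le C\,l(Q)^pm(f,Q)\le C\,l(Q)^s\int_Q|f|^q ,
\end{equation*}
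and the left side vanishes unless $Q$ meets the support of $\varphi$. For packings with side lengths at most $a\le1$, the vector $v(\varphi f)$ therefore differs from $(|\varphi(x_Q)|\,e(f,Q)^{1/p})_Q$ by at most $Ca^{s/p}$ in $\ell^p$. Together with \eqref{eq:large} this gives $\varphi f\in JN_p$. It also gives
\begin{equation*}
\inf_U|\varphi|^p\,\mu_f(U)\le\mu_{\varphi f}(U)\le\sup_U|\varphi|^p\,\mu_f(U)
\end{equation*}
for open sets $U$, and then for Borel sets by outer regularity. Splitting a Borel set into pieces of small diameter proves the claim.

Now write $\mu=w^p\mu_f$ with $0\le w\in L^p(\mu_f)$, and take $\varphi_j\in C_c^\infty(\R^n)$ converging to $w$ in $L^p(\mu_f)$. By the claim, \eqref{eq:complete} applies to $f_j=\varphi_jf$ and gives $\mu_g=\mu$.

(b) Take a maximal family of disjoint Borel sets $A_j$ of positive $\mu$-measure such that $\mu|_{A_j}=\mu_{g_j}$ for some $g_j\in JN_p$. This family is countable. If the complement of its union had positive measure, it would contain a compact set $S$ of positive measure, and we would have $0\ne\mu_f=w\,\mu|_S$ for some $f$ and $w$. By (a) the set $S\cap\{w>0\}$ could be added to the family. So the sets $A_j$ carry $\mu$. By \eqref{eq:mink} the oscillation measure of $g_j+\dots+g_k$ is $\mu|_{A_j\cup\dots\cup A_k}$. It remains to apply \eqref{eq:complete} to the partial sums of $\sum_jg_j$.
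\end{proof}

\section{Characterization of the singularities}

In this section we prove the following two theorems. Recall that an analytic set is a continuous image of a complete separable metric space. Every Borel set is analytic, and analytic sets are measurable with respect to the completion of any finite Borel measure.

\begin{theorem}\label{thm:sets}
Let $n\ge1$ and $1<p<\infty$, and let $E\subset\R^n$ be analytic. The following are equivalent.
\begin{itemize}
\item[(a)] $E$ is $\sigma$-John.
\item[(b)] $\mu_f(E)=0$ for every $f\in JN_p$.
\item[(c)] Every $f\in JN_p$ that is locally Lipschitz outside a compact subset of $E$ belongs to $VJN_p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:line}
Let $1<p<\infty$. A finite measure on $\R$ is the oscillation measure of a function in $JN_p(\R)$ if and only if it is singular and has no atoms.
\end{theorem}

The restrictions on $\mu_f$ come from an estimate for sums of Morrey type integrals. Without the requirement that the cubes meet $K$, the supremum of the sums below would be $\int|f|^p$, which can be infinite.

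\begin{proposition}\label{prop:morrey}
Let $K$ be a John set with constant $\alpha$ and let $f\in JN_p$ be normalized. For every packing $\mathcal P$ of cubes that meet $K$ we have
\begin{equation*}
\sum_{Q\in\mathcal P}|Q|\left(\fint_Q|f|\right)^p\le C(n,p,\alpha)\|f\|^p .
\end{equation*}
These sums tend to zero uniformly as the largest side length in $\mathcal P$ tends to zero. Consequently $\mu_f(K)=0$.
\end{proposition}

\begin{proof}
We may assume that $K\neq\varnothing$. Take $\nu$ from Proposition \ref{prop:control}(a), and take $\mathcal W$ and $F$ from Lemma \ref{lem:chain} with $\Omega=\R^n\setminus K$ and $\lambda=1$. Suppose that $Q$ meets $K$. A cube $W\in\mathcal W$ that meets $Q$ has $l(W)\le l(Q)$, since otherwise $Q\subset3W\subset\Omega$. Hence $W\subset3Q$. As $|K|=0$, we get $\int_Q|f|\le\int_{3Q}F$, and so
\begin{equation*}
\sum_{Q\in\mathcal P}m(f,Q)\le3^{np}\int_{\bigcup\mathcal P}(MF)^p .
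\end{equation*}
The maximal theorem gives the first claim. If all side lengths are at most $a$, then $\bigcup\mathcal P\subset\{x:\dist(x,K)\le\sqrt n\,a\}$. These sets decrease to the null set $K$ as $a\to0$, so the second claim follows by dominated convergence. The last one follows from \eqref{eq:lp} and \eqref{eq:compact}.
\end{proof}

All our examples are obtained from the next lemma. It says that functions which oscillate at very different scales can share one control measure.

\begin{lemma}\label{lem:glue}
Let $u_k\in L^1\cap L^p$ be controlled by $\nu+\sigma_k$, where $\nu$ and $\sigma_k$ are finite measures. Suppose that $\|\sigma_k\|+\|u_k\|_{L^1}\to0$. Then $(u_k)$ has a subsequence whose sum $f$ converges in $L^1$, belongs to $JN_p$ and satisfies
\begin{equation*}
\liminf_{k\to\infty}\|u_k\|^p_{JN_p(U)}\le\mu_f(U)\le\nu(U)\qquad\text{for every open set }U.
\end{equation*}
\end{lemma}

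\begin{proof}
Using \eqref{eq:large} and \eqref{eq:small} in turn, we choose a subsequence, again denoted by $(u_k)$, and numbers $\infty=a_0>a_1>\cdots\to0$ such that
\begin{equation*}
\|\sigma_k\|+\|u_k\|_{L^1}+[u_k]_{Q\notin\mathcal R_k}\le2^{-k},\qquad\text{where }\mathcal R_k=\{Q:a_k\le l(Q)<a_{k-1}\}.
\end{equation*}
Let $f_J=\sum_{k>J}u_k$ and $f=f_0$. Fix $J\geq0$ and a packing in $U$. For a cube $Q\in\mathcal R_k$ of the packing put $w_Q=e(u_k,Q)^{1/p}$ if $k>J$, and $w_Q=0$ otherwise. Then
\begin{equation}\label{eq:glue}
\|v(f_J)-w\|_{\ell^p}\le\sum_{k>J}[u_k]_{Q\notin\mathcal R_k}\le2^{-J}
\qquad\text{and}\qquad\|w\|_{\ell^p}^p\le\nu(U)+2^{-J}.
\end{equation}
Hence $\|f_J\|_{JN_p(U)}\le(\nu(U)+2^{-J})^{1/p}+2^{-J}$, and in particular $f\in JN_p$. Since $f-f_J\in L^p$, we have $\mu_f=\mu_{f_J}$. Letting $J\to\infty$ gives the upper bound.

For $k>J$ the first inequality in \eqref{eq:glue} also shows that
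\begin{equation*}
[f_J]_{Q\subset U,\ Q\in\mathcal R_k}\ge[u_k]_{Q\subset U,\ Q\in\mathcal R_k}-2^{-J}\ge\|u_k\|_{JN_p(U)}-2^{-k}-2^{-J}.
\end{equation*}
Letting $k\to\infty$ and then $J\to\infty$ gives the lower bound.
\end{proof}

We treat the line first. There two points already enclose an interval, and the bumps can be characteristic functions.

\begin{proof}[Proof of Theorem \ref{thm:line}]
The conditions are necessary by Theorem \ref{thm:measure} and Proposition \ref{prop:morrey}, since a point is a John set. For the converse let $\mu\neq0$ be a finite measure without atoms, supported in a compact set $S$ with $|S|=0$. By Proposition \ref{prop:band}(b) and inner regularity, it suffices to find for every such $\mu$ a function $f$ with $0\ne\mu_f\le C\mu$.

\textbf{Step 1: growth of $\mu$.} For all but countably many $x$ there are arbitrarily small $\rho>0$ with
\begin{equation}\label{eq:growth}
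\mu(B(x,3\rho))\ge2\mu(B(x,\rho)).
\end{equation}
To see this, let $D_k$ be the set of points at which \eqref{eq:growth} fails for all $\rho<1/k$. Suppose that $x,y\in D_k$ and $0<|x-y|=2\rho<2/k$. Both $B(x,3\rho)$ and $B(y,3\rho)$ contain the disjoint intervals $B(x,\rho)$ and $B(y,\rho)$. So \eqref{eq:growth} holds at the center of the lighter one, which is a contradiction. Hence each $D_k$ is countable.

\textbf{Step 2: pairs of heavy points.} We claim that for $\mu$-almost every $x$ there are arbitrarily small $r>0$ and points $y$ with $r\le|y-x|\le9r$ such that
\begin{equation}\label{eq:heavy}
\frac{\mu(B(z,s))}s\ge\frac{\mu(B(x,r))}{32r}>0\qquad\text{for }z\in\{x,y\}\text{ and }0<s\le r .
\end{equation}
The function $\psi(s)=\mu(B(x,s))/s$ is continuous. Since $\mu$ is singular, $\psi(s)\to\infty$ as $s\to0$ for $\mu$-almost every $x$. Take $\rho$ as in \eqref{eq:growth}, and let $r$ minimize $\psi$ on $(0,\rho]$. Then \eqref{eq:heavy} holds for $z=x$. Moreover $\mu(B(x,9r))\ge2\mu(B(x,r))$. This follows from \eqref{eq:growth} if $r\ge\rho/3$, and from $\psi(3r)\ge\psi(r)$ otherwise.

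Thus one of the intervals $[x-9r,x-r]$ and $[x+r,x+9r]$ has measure at least $\mu(B(x,r))/2$. Bisect it repeatedly, always keeping a heavier closed half, and let $y$ be the limit point. If $0<s\le r$, then $B(y,s)$ contains the interval of some stage $k$ with $2^{-k}\ge s/(16r)$. This gives \eqref{eq:heavy} for $z=y$.

\textbf{Step 3: one generation of towers.} Fix $\eta>0$. By the Vitali--Besicovitch covering theorem there are finitely many disjoint intervals $I_j=B(x_j,r_j)$ as in Step 2, with $x_j\in S$, $r_j\le\eta$ and $\sum_j\mu(I_j)\ge\|\mu\|/2$. Let $P_j\subset9I_j$ be the open interval between $x_j$ and the corresponding point $y_j$. Let $h_j$ be the integer power of $2$ with
\begin{equation*}
h_j^pr_j\le\mu(I_j)<2^ph_j^pr_j .
\end{equation*}
For each value of $h_j$ separately, Vitali's covering lemma lets us discard indices so that the intervals $9I_j$ become disjoint and at least $1/27$ of the total length of the $I_j$ remains. After this we still have $\sum_j\mu(I_j)\ge c\|\mu\|$. In addition, for every set of indices,
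\begin{equation}\label{eq:geometric}
\sum_jh_j\chi_{P_j}\le2\max_jh_j\chi_{P_j} .
\end{equation}

Let $u=\sum_j\pm h_j\chi_{P_j}$. The interval $P_j$ covers exactly half of $I_j$, so $\osc(\chi_{P_j},I_j)=1/2$. By symmetry and convexity, the average of $\osc(u,I_j)^p$ over all choices of signs is at least $(h_j/2)^p$. We can therefore fix the signs so that
\begin{equation*}
\|u\|^p\ge\sum_je(u,I_j)\ge\sum_j2r_j(h_j/2)^p\ge c\|\mu\| .
\end{equation*}
By \eqref{eq:geometric} we have $\int|u|^p\le2^p\sum_jh_j^p|P_j|\le C\|\mu\|$. Since $u$ vanishes outside the $9\eta$-neighborhood of $S$, it follows that $\|u\|_{L^1}\to0$ as $\eta\to0$.

\textbf{Step 4: control.} Let $R$ be an interval of length $l$. Only those $P_j$ that have an endpoint in $R$ affect $\osc(u,R)$. If such an index has $r_j\ge l$, then \eqref{eq:heavy} with $s=l$ gives $h_j^p\le32\mu(3R)/l$. If it has $r_j<l$, then $I_j\subset21R$ and $h_j^p|P_j|\le9\mu(I_j)$. By \eqref{eq:lp}, \eqref{eq:geometric} and the disjointness of the $I_j$,
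\begin{equation*}
e(u,R)\le C\mu(3R)+C\sum_{I_j\subset21R}\mu(I_j)\le C\mu(21R).
\end{equation*}
By Proposition \ref{prop:control}(b) the function $u$ is controlled by $C\mu$, with $C$ independent of $\eta$. Lemma \ref{lem:glue}, applied with $\eta=1/k$ and $\sigma_k=0$, gives $f\in JN_p$ with $\|\mu_f\|\ge c\|\mu\|$ and $\mu_f\le C\mu$.
\end{proof}

In higher dimensions a set that is not John need not separate the space, and we have to find a region that it almost encloses. The closest earlier results are those of Buckley and Koskela \cite{BK} and of Jiang, Kauranen and Koskela \cite{JKK}, who derive the John condition from Poincar\'e type inequalities for domains with a separation property. We have no such property here. Instead we apply to quasihyperbolic balls the familiar pigeonhole argument by which polynomial growth produces F\o lner sets.

\begin{lemma}\label{lem:bump}
Let $G\subset B(z,a)$ be a set whose closure is not a John set, and let $0<\epsilon\le1$. Let $Q_z$ be the cube with center $z$ and side length $80a$. Then there are a Lipschitz function $u$ supported in $B(z,10a)$, a probability measure $\tau$ on a finite subset of $G$ and a measure $\sigma$ with $\|\sigma\|\le\epsilon$ such that
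\begin{equation*}
\|u\|_{L^p}=1,\qquad\|u\|_{JN_p(Q_z)}\ge c,\qquad e(u,Q)\le C(\tau+\sigma)(\lambda Q)\ \text{ for all cubes }Q .
\end{equation*}
Here $\lambda=5+4\sqrt n$, and $c$ and $C$ depend only on $n$ and $p$.
\end{lemma}

\begin{proof}
If $\overline G$ has empty interior, let $K=\overline G$. Otherwise let $K$ be the boundary of a cube contained in $\overline G$. In both cases $K\subset\overline G$ is compact, nowhere dense and not John. Let $\delta=\dist(\cdot,K)$. The quasihyperbolic length of a rectifiable path in $\R^n\setminus K$ is $\int ds/\delta$. It bounds the variation of $\log\delta$ along the path. Fix an integer $N\ge2$ with $(1+\epsilon)^{N-1}>(4N)^n$.

We claim that there is a point $x_0\notin K$ such that every path from $x_0$ of quasihyperbolic length less than $N$ stays in $\{\delta<2\delta(x_0)\}$. Suppose not. Then from every $x\notin K$ we can follow a path of quasihyperbolic length less than $N$ until $\delta$ first equals $2\delta(x)$. This piece has Euclidean length at most $2N\delta(x)$, and $\delta\ge e^{-N}\delta(x)$ on it. Repeating from its endpoint and parametrizing by arc length, we obtain a path on $[0,\infty)$ that starts at $x$ and satisfies $\delta(\gamma(t))\ge e^{-N}t/(4N)$. Since $\R^n\setminus K$ is dense, the Arzel\`a--Ascoli theorem gives such paths from the points of $K$ as well. So $K$ is John, a contradiction.

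Put $r=\delta(x_0)$. We have $r<4a$. Otherwise, after moving a distance $t$ from $x_0$ radially away from $z$, we would have $\delta\ge r-2a+t\ge r/2+t$. At $t=2r$ we would have $\delta\geq2r$, after a quasihyperbolic length of at most $\log5<N$.

Let $\kappa(x)$ be the infimum of the quasihyperbolic lengths of paths from $x_0$ to $x$, with $\kappa(x)=\infty$ if there are none. Let $B_j=\{\kappa<j\}$. By the choice of $x_0$,
\begin{equation*}
B(x_0,r/2)\subset B_1\subset B_N\subset B(x_0,2Nr),\qquad e^{-N}r\le\delta\le2r\ \text{ on }\overline{B_N}.
\end{equation*}
Hence $|B_N|\le(4N)^n|B_1|$, and there is $1\le j<N$ with $|B_{j+1}|\le(1+\epsilon)|B_j|$. Define
\begin{equation*}
u_0=\min\{1,(j+1-\kappa)_+\}.
\end{equation*}
This is a Lipschitz function supported in $\overline{B_N}\subset B(z,10a)$. Since $|\nabla\kappa|\le1/\delta$ almost everywhere on $\{\kappa<\infty\}$,
\begin{equation*}
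|B_j|\le\int u_0^p\le2|B_j|\qquad\text{and}\qquad\int\delta^p|\nabla u_0|^p\le|B_{j+1}\setminus B_j|\le\epsilon|B_j| .
\end{equation*}
The average of $u_0$ over $Q_z$ is at most $1/4$, and $u_0=1$ on $B_j$. So Theorem \ref{thm:jn} gives $\|u_0\|_{JN_p(Q_z)}\ge c|B_j|^{1/p}$. We set $u=u_0/\|u_0\|_{L^p}$ and $d\sigma=\delta^p|\nabla u|^p\,dx$. Then $\|u\|_{JN_p(Q_z)}\ge c$ and $\|\sigma\|\le\epsilon$.

Choose a finite set $G_0\subset G$ such that every point of $K$ is within $e^{-N}r$ of $G_0$. Let $\pi$ be a Borel map that sends each point to a nearest point of $G_0$. Then $|\pi(x)-x|\le2\delta(x)$ on the support of $u$. Let $\tau$ be the image of $u^p\,dx$ under $\pi$.

Let $Q$ be a cube. If $\delta\ge l(Q)$ on $Q$, then $e(u,Q)\le C\sigma(Q)$ by \eqref{eq:poincare}. Otherwise $\delta\le(1+\sqrt n)l(Q)$ on $Q$. Then $\pi$ maps $Q\cap\operatorname{supp}u$ into $\lambda Q$, and \eqref{eq:lp} gives $e(u,Q)\le2^p\int_Qu^p\le2^p\tau(\lambda Q)$.
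\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Proposition \ref{prop:morrey} shows that (a) implies (b). If $V$ is open and $f\in JN_p\cap L^p(V)$, then
\begin{equation}\label{eq:local}
\mu_f(V)=\mu_{f\chi_V}(V)=0 .
\end{equation}
So for $f$ as in (c) the measure $\mu_f$ is carried by $E$, and (b) implies (c) by Theorem \ref{thm:measure}. We now assume that $E$ is not $\sigma$-John and construct a function for which (c) fails.

\textbf{Step 1: a kernel.} This reduction is standard in descriptive set theory, compare \cite{So}. Write $E=\Phi(X)$, where $X$ is a complete separable metric space and $\Phi$ is continuous. Let $O$ be the union of all open sets $V\subset X$ for which $\Phi(V)$ is $\sigma$-John. By the Lindel\"of property $\Phi(O)$ is $\sigma$-John, so the closed set $Y=X\setminus O$ is nonempty. If an open set $V$ meets $Y$, then $\Phi(V\cap Y)$ is not $\sigma$-John, since otherwise $\Phi(V)$ would be. In particular the closure of $\Phi(V\cap Y)$ is not a John set.

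\textbf{Step 2: the generations.} We define finite sets $Y_k\subset Y$, probability measures $\nu_k$ on $Z_k=\Phi(Y_k)$, numbers $a_k>0$ and compactly supported Lipschitz functions $u_k$. Let $Y_0$ be a single point, $a_0=1$ and $u_0=0$.

At stage $k\ge1$ let $Q_z$ be the cube of side length $80a_k$ centered at $z\in Z_{k-1}$. Here $a_k\le a_{k-1}/2$ is chosen so small that the cubes $3Q_z$ are disjoint and
\begin{equation}\label{eq:choice}
\sum_{z\in Z_{k-1}}|Q_z|\le2^{-k},\qquad a_k^p\int|\nabla u_{k-1}|^p\le2^{-k}.
\end{equation}
For each $z\in Z_{k-1}$ pick $y\in Y_{k-1}$ with $\Phi(y)=z$. Then pick a relatively open neighborhood $V_z\subset Y$ of $y$, of diameter at most $2^{-k}$, with $\Phi(V_z)\subset B(z,a_k)$. Lemma \ref{lem:bump} with $G=\Phi(V_z)$ and $\epsilon=2^{-k}$ gives $u_z$, $\tau_z$ and $\sigma_z$. With $w_z=\nu_{k-1}(\{z\})$ we put
\begin{equation*}
u_k=\sum_zw_z^{1/p}u_z,\qquad\nu_k=\sum_zw_z\tau_z,\qquad\sigma_k=\sum_zw_z\sigma_z .
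\end{equation*}
Let $Y_k\subset\bigcup_zV_z$ contain one preimage of each atom of $\nu_k$.

As the cubes $Q_z$ are disjoint, we have $\|u_k\|_{L^p}=1$ and $\|u_k\|^p\ge\sum_zw_z\|u_z\|_{JN_p(Q_z)}^p\ge c$. Also $\|\sigma_k\|\le2^{-k}$, and $\|u_k\|_{L^1}\le2^{-k/p'}$ by \eqref{eq:choice}. Finally,
\begin{equation}\label{eq:generation}
e(u_k,Q)\le C(\nu_k+\sigma_k)(\lambda Q)\qquad\text{for all cubes }Q .
\end{equation}
If $Q$ meets at most one $Q_z$, this is contained in Lemma \ref{lem:bump}. If it meets several, then $l(Q)\ge80a_k$, and each of them lies in $3Q$. Then \eqref{eq:lp} gives $e(u_k,Q)\le2^p\sum_{Q_z\subset3Q}w_z\le2^p\nu_k(3Q)$.

\textbf{Step 3: a common control measure.} Let $\nu$ be a weak$^*$ limit of a subsequence of $(\nu_k)$. For $j>k$ the measure $\nu_j$ is obtained from $\nu_k$ by moving mass a distance of at most $a_{k+1}+\dots+a_j\le2a_{k+1}$. If $l(Q)\ge2a_{k+1}$, we thus have $\nu_k(\lambda Q)\le\nu_j((\lambda+2)Q)$, and in the limit $\nu_k(\lambda Q)\le\nu((\lambda+3)Q)$. If $l(Q)<2a_{k+1}$, then \eqref{eq:poincare} gives $e(u_k,Q)\le C\sigma_k'(Q)$, where $d\sigma_k'=a_{k+1}^p|\nabla u_k|^p\,dx$. By \eqref{eq:choice} we have $\|\sigma_k'\|\le2^{-k}$.

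Combining these facts with \eqref{eq:generation} and Proposition \ref{prop:control}(b), we see that $C(\nu+\sigma_k+\sigma_k')$ controls $u_k$, with $C$ independent of $k$. By Lemma \ref{lem:glue} the sum $f$ of a subsequence of $(u_k)$ belongs to $JN_p$ and has $\|\mu_f\|\ge c$. Hence $f\notin VJN_p$.

Each point of $Y_k$ is within $2^{-k}$ of $Y_{k-1}$. So $\bigcup_kY_k$ is totally bounded, and the image of its closure under $\Phi$ is a compact set $L\subset E$. The support of $u_k$ lies within distance $10a_k$ of $L$. Outside $L$ the series for $f$ is therefore locally finite, and $f$ is locally Lipschitz there.
\end{proof}

From Theorem \ref{thm:sets}, Theorem \ref{thm:measure} and \eqref{eq:local} we obtain a description of the removable sets.

\begin{corollary}
A closed set $E\subset\R^n$ satisfies
\begin{equation*}
JN_p\cap L^p_{loc}(\R^n\setminus E)\subset VJN_p
\end{equation*}
if and only if it is $\sigma$-John. For $n=1$ this means that $E$ is countable.
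\end{corollary}

\begin{remark}
Let $n\ge2$. The graph of a Lipschitz function on $\R^{n-1}$ is a John set, as vertical rays show. So is every nonempty closed set $K$ of Assouad dimension less than $n-1$. To see this, fix $d$ between that dimension and $n-1$, and let $r=\dist(x,K)>0$. Constants may depend on $K$ here. Since $K$ is porous, there is $y$ with $|y-x|\le Cr$ and $\dist(y,K)\ge3r$. The part of the $\eta r$-neighborhood of $K$ that lies within distance $r$ of the segment $[x,y]$ is covered by $C\eta^{-d}$ balls of radius $2\eta r$. Their projections along $y-x$ have total measure at most $C\eta^{n-1-d}r^{n-1}$. For a small fixed $\eta$, some translate of $[x,y]$ by less than $r/2$ therefore misses this neighborhood. Thus the distance to $K$ can be doubled along a path of bounded quasihyperbolic length, and $K$ is John by the argument in the proof of Lemma \ref{lem:bump}.
\end{remark}

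\begin{remark}
John sets are nowhere dense, so by Baire's theorem no dense $G_\delta$ subset of $\R^n$ is $\sigma$-John. Some of these sets have Hausdorff dimension zero. Hence in every dimension there is a function in $JN_p\setminus VJN_p$ that is locally Lipschitz outside a compact set of Hausdorff dimension zero. The Sierpi\'nski gasket in the plane is not $\sigma$-John either. By Baire's theorem one of the covering sets would contain a relatively open piece of the gasket, and thus the boundary of a triangle.
\end{remark}

\section{Dependence on $p$ in higher dimensions}\label{sec:p}

Neither Theorem \ref{thm:sets} nor Theorem \ref{thm:line} distinguishes between different values of $p$. One might therefore expect $\mathcal M_p(\R^n)$ to consist of all finite singular measures that vanish on John sets. We show that this fails for $n\ge2$.

We use a standard singular doubling measure. Fix $D>n$, and let $\omega=\omega_D$ give mass $1$ to each cube of the unit lattice. Let every triadic cube of side length at most $1$ pass the fraction $3^{-D}$ of its mass to each of its $3^n-1$ outer children, and the rest to the central child. The boundaries of triadic cubes get no mass.

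\begin{theorem}\label{thm:p}
Let $n\ge2$, $D>n$ and $1<p<\infty$, and let $\mu$ be the restriction of $\omega_D$ to $(0,1)^n$. If $p\ge D-n$, then $\mu\in\mathcal M_p(\R^n)$. If $p<D-n$, then $\mu\perp\mu_f$ for every $f\in JN_p$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $D$. If a triadic subcube $R$ of a triadic cube $T$ with $l(T)\le1$ has $l(R)=3^{-i}l(T)$, then
\begin{equation}\label{eq:triadic}
\omega(R)\ge3^{-iD}\omega(T),\qquad\text{with equality if $R$ touches $\partial T$.}
\end{equation}
Apply the equality to two touching cubes of equal size and to their largest distinct ancestors of side length at most $1$. It shows that the ratio of their masses is at most $3^D$. So $\omega$ is doubling. Let $\theta(Q)=(\omega(Q)/|Q|)^{1/p}$. By the strict concavity of $t^{1/p}$, the average of $\theta$ over the children of $T$ is $\rho\,\theta(T)$ with a fixed $\rho<1$.

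\textbf{Case 1: $p\ge D-n$.} Fix a nonzero $\varphi\in C_c^\infty((0,1)^n)$, and let $\varphi_T$ be its copy on $T$, obtained by translation and dilation. Put $u_k=\sum_T\theta(T)\varphi_T$, where $T$ runs over the triadic subcubes of $(0,1)^n$ of side length $3^{-k}$. Then $\|u_k\|_{L^1}=C\rho^k\to0$ and $e(u_k,T)=c\mu(T)$. Hence $\liminf_k\|u_k\|^p_{JN_p(U)}\ge c\mu(U)$ for every open set $U$.

If $l(Q)>3^{-k}$, then $e(u_k,Q)\le C\mu(3Q)$ by \eqref{eq:lp}. If $l(Q)\le3^{-k}$, then each $T$ that meets $Q$ has a triadic subcube in $3Q$ of side length at least $l(Q)/3$. By \eqref{eq:poincare}, \eqref{eq:triadic} and the assumption $D\le n+p$,
\begin{equation*}
e(u_k,Q)\le C\sum_{T\cap Q\ne\varnothing}\mu(T)\Big(\frac{l(Q)}{l(T)}\Big)^{n+p}\le C\mu(3Q).
\end{equation*}
Proposition \ref{prop:control}(b) and Lemma \ref{lem:glue} give $f\in JN_p$ with $\mu_f\ge c\mu$. By Proposition \ref{prop:band}(a) we have $\mu\in\mathcal M_p(\R^n)$.

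\textbf{Case 2: $p<D-n$.} Now $\beta=(D-n)/p>1$. Let $\nu$ control $f$. By the differentiation theorem for measures, for $\omega$-almost every $x$ there is a number $L\ge0$ such that $|\nu-L\omega|(B(x,r))=o(\omega(B(x,r)))$ as $r\to0$. By \eqref{eq:singular} it suffices to show that $\osc(f,Q)/\theta(Q)\to0$ as $Q\ni x$ shrinks to such a point $x$. From now on constants may also depend on $L$.

Fix integers $N,j\ge1$. Given $Q\ni x$, choose a triadic cube $T$ with $x\in\overline T$ and $l(Q)\le l(T)<3l(Q)$. Then $Q\subset3T$. Put $s=3^{-N-j}l(T)$. If $Q$ is small enough, the doubling property gives $\nu(P)\le(L+1)\omega(P)$, and hence
\begin{equation}\label{eq:theta}
\osc(f,P)\le C\theta(P),
\end{equation}
for all cubes $P\subset5T$ with $l(P)\ge s$.

Divide $3T$ into triadic cubes $R$ of side length $3^{-N}l(T)$. For a point $y$ on a one-dimensional edge of such a cube $R$ and for $0\le i\le j$, let $P_i(y)$ be the cube with center $y$ and side length $2\cdot3^{-i}l(R)$. Since $n\ge2$, the point $y$ lies on $\partial R$. So $P_i(y)$ contains a triadic subcube of $R$ of side length $3^{-i}l(R)$ that touches $\partial R$. By \eqref{eq:triadic}, \eqref{eq:theta} and doubling,
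\begin{equation*}
\osc(f,P_i(y))\le C3^{-i\beta}\theta(R).
\end{equation*}
We use this twice. First, if $y$ is a corner of $R$, then $R\subset P_0(y)$, and summing over $i$ gives
\begin{equation*}
\fint_R|f-f_{P_j(y)}|\le C\theta(R).
\end{equation*}
Second, let $y$ and $y'$ be the endpoints of an edge of $R$. We pass from $P_j(y)$ to $P_j(y')$ in $3^j$ steps of length $s$, with consecutive cubes overlapping in half of their volume. This gives
\begin{equation*}
|f_{P_j(y)}-f_{P_j(y')}|\le C3^{j(1-\beta)}\theta(R).
\end{equation*}
Any two corners of the grid are joined by at most $C3^N$ edges, and $\theta(R)\le C3^{Nn/p}\theta(T)$. The average of $\theta(R)$ over all $R$ is at most $C\rho^N\theta(T)$. With $b=f_{P_j(y_0)}$ for one fixed corner $y_0$, we conclude that
\begin{equation*}
\osc(f,Q)\le C\fint_{3T}|f-b|\le\big(C\rho^N+C_N3^{j(1-\beta)}\big)\theta(Q)
\end{equation*}
for all small enough cubes $Q\ni x$. Here $C$ is independent of $N$ and $j$, and $C_N$ is independent of $j$. Take the upper limit as $Q$ shrinks, then let $j\to\infty$, and finally let $N\to\infty$.
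\end{proof}

\begin{corollary}
Let $n\ge2$ and $1<p<q<\infty$. Then $\mathcal M_q(\R^n)\not\subset\mathcal M_p(\R^n)$. Moreover there is a finite singular measure that vanishes on all $\sigma$-John sets and does not belong to $\mathcal M_p(\R^n)$.
\end{corollary}

\begin{proof}
Take $D=n+q$ in Theorem \ref{thm:p}. Then $\mu\in\mathcal M_q(\R^n)\setminus\mathcal M_p(\R^n)$. Theorems \ref{thm:measure} and \ref{thm:sets}, applied with the exponent $q$, show that $\mu$ is singular and vanishes on $\sigma$-John sets.
\end{proof}

\end{document}
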